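# Critical temperature of an ideal Bose gas in a harmonic potential at any finite particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the onset of condensation in a harmonically trapped ideal Bose gas of exactly $N$ atoms. For every $N$ and every trap, there is a unique temperature $T_*$ at which the most probable condensate number leaves zero. We enclose $T_*$ between the roots of two explicit one-particle equations. The bounds hold for all $N\ge1$ and all anisotropies, and in a fixed trap their relative gap is $O(N^{-4/3}\ln N)$. One further correction gives $T_*$ with relative error $O(N^{-5/3}\ln N)$. We also prove that anisotropy lowers $T_*$ and that $T_*$ always lies below the semiclassical critical temperature. The main tool is a two-sided inequality for the canonical chemical potential, valid for an arbitrary spectrum.

## I. Introduction

Atomic condensates are produced in nearly harmonic traps that hold a finite number of atoms [1]. The finite size shifts the condensation temperature, and this shift must be known before the effect of interactions can be extracted from a measurement. Its leading term was found in Refs. [2,3]. Bilokon *et al.* [4] went beyond it numerically, identifying the transition with the maximum of the grand-canonical specific heat.

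The most accurate analytic result known to us is due to Noronha [5] (see also Refs. [6,7]). He expanded, through relative order $1/N$, the grand-canonical temperature at which the mean condensate fraction has a prescribed value $\kappa$. For fixed $N$, characteristic temperatures were studied in Ref. [8], and the large-$N$ condensate statistics in Refs. [9–11].

Three difficulties remain. First, the expansions carry no error bound at a given $N$. Second, the criteria break down in important cases: the specific-heat peak of Ref. [4] fades for $N<100$, and the third-order coefficient of Ref. [5] diverges at the onset, $\kappa\to0$. Third, the expansions assume a fixed trap shape, and the first-order formula even becomes negative at strong anisotropy.

In this paper we remove all three difficulties in the canonical ensemble. We locate the transition where the peak of the condensate distribution leaves zero. This criterion is not new: it is the analogue of the laser threshold, used for Bose gases with an approximate master equation in Ref. [12]. What is new is its exact treatment. The central results are the inequality (7), the bounds (20) and (21), and the number equation (26).

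## II. General equations and semiclassical approximation

We set $\hbar=k_B=1$ and measure energies from the ground state. The excited states $j=1,2,\dots$ have energies $\varepsilon_j=n_x\omega_x+n_y\omega_y+n_z\omega_z>0$, in nondecreasing order. The semiclassical critical temperature and its first-order correction [2,3] are

$$
T_{\rm c}^{\rm sc}=\bar\omega\left[\frac{N}{\zeta(3)}\right]^{1/3},\qquad 
T_{\rm c}\approx T_{\rm c}^{\rm sc}-\alpha,\qquad 
\alpha=\frac{\zeta(2)}{2\zeta(3)}\,\omega_{\rm m}, \tag{1}
$$

where $\bar\omega$ and $\omega_{\rm m}$ are the geometric and arithmetic means of the frequencies.

### A. Distribution of the condensate number

Put $q_j=e^{-\varepsilon_j/T}$ and $p_k=\sum_jq_j^k$. The partition function $h_n$ of $n$ atoms confined to the excited states is defined by

$$
\sum_{n\ge0}h_nx^n=\prod_j\frac1{1-q_jx}=\exp\sum_{k\ge1}\frac{p_kx^k}{k},\tag{2}
$$

with $h_n=0$ for $n<0$. The probability of finding $N_0$ atoms in the ground state is proportional to $h_{N-N_0}$. Hence

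$$
\frac{P(N_0)}{P(N_0+1)}=\rho_{N-N_0},\qquad \rho_n\equiv\frac{h_n}{h_{n-1}}.\tag{3}
$$

The ratios $\rho_n$ decrease strictly with $n$. Indeed, by the Jacobi–Trudi identity [13], $h_n^2-h_{n+1}h_{n-1}$ is the Schur function $s_{(n,n)}(q)$, which is positive for two or more states. This log-concavity was used for Bose gases by Sütő [14].

### B. Onset temperature

Equation (2) makes $h_n$ a polynomial in $p_1,\dots,p_n$ with $\partial h_n/\partial p_k=h_{n-k}/k$. Since the ratios decrease,

$$
\frac{\partial\ln\rho_n}{\partial p_k}=\frac1k\left(\frac{h_{n-k}}{h_n}-\frac{h_{n-1-k}}{h_{n-1}}\right)>0,\qquad 1\le k\le n.\tag{4}
$$

Every $p_k$ grows with $T$, so $\rho_n$ grows strictly with $T$. The recursion $nh_n=\sum_kp_kh_{n-k}$ and the bound $\rho_n\le\rho_1$ give $p_1/n\le\rho_n\le p_1$. Thus $\rho_n$ runs from $0$ to $\infty$, and the equation

$$
\rho_N(T_*)=1\tag{5}
$$

has exactly one root $T_*(N)$, which increases strictly with $N$.

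For $T>T_*(N)$ the distribution $P(N_0)$ is strictly decreasing. For $T<T_*(N)$ its maximum lies at $N_0>0$. More precisely, the most probable condensate number equals $k$ when $T_*(N-k)<T<T_*(N-k+1)$, where $T_*(0)=0$. The single function $T_*(N)$ therefore describes the whole growth of the condensate peak.

## III. Total particle number and chemical potential

In this section the $q_j$ are arbitrary numbers with $1>q_1\ge q_2\ge\dots>0$ and $\sum_jq_j<\infty$, at least two in number. We introduce the Bose occupations $a_j$, their variances $w_j$, and three sums:

$$
a_j=\frac{q_j}{1-q_j},\quad w_j=a_j(1+a_j),\qquad 
S_1=\sum_ja_j,\quad S_2=\sum_jw_j,\quad S_3=\sum_jw_ja_j.\tag{6}
$$

We call the system *balanced* if $h_N=h_{N-1}$, and define the excess population $\delta=S_1-N$. We shall prove that *every balanced system satisfies*

$$
\boxed{\ \frac{S_3}{S_2+3w_1}\le\delta\le\frac{S_3}{S_2}\ }\tag{7}
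$$

*for every $N\ge1$.* The upper bound is attained by a single degenerate level.

In probabilistic terms, Eq. (7) locates the mode of a sum of independent geometric variables. It is a bosonic counterpart of Darroch's rule for Bernoulli sums [15]. The classical approximation "mean minus mode $\approx$ third cumulant over twice the variance" [16] reads $\delta\approx S_3/S_2$ here, and Eq. (7) turns it into an exact bound. Other bounds on modes, for sums of gamma variables, were obtained in Ref. [17] by varying the parameters. We also vary the parameters, but along a flow that preserves balance.

Until Sec. III E, the number $J$ of states is finite.

### A. Exact identities

Let $W_n=h_n\prod_j(1-q_j)$ and $\Delta W_n=W_n-W_{n-1}$. Define

$$
G(x)=\sum_nW_nx^n=\prod_j\frac1{1+a_j(1-x)},\qquad 
G_j(x)=\sum_nW_n^{(j)}x^n=\frac{G(x)}{1+a_j(1-x)}.
$$

Differentiation gives $S_1G-xG'=(1-x)\sum_jw_jG_j$, that is,

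$$
(S_1-n)W_n=\sum_jw_j\,\Delta W_n^{(j)}.\tag{8}
$$

Put $D=\Delta W_N$ and $u_j=\partial D/\partial a_j$. Since $\partial G/\partial a_j=-(1-x)G_j$, we have $u_j=-\Delta^2W_N^{(j)}$. The relation $G=G_j+a_j(1-x)G_j$ then gives $\Delta W_N^{(j)}=D+a_ju_j$.

Subtracting Eq. (8) at $n=N-1$ from Eq. (8) at $n=N$ yields the first identity below. Equation (8) at $n=N$ yields the second:

$$
\sum_jw_ju_j=W_N-(1+\delta)D,\qquad 
\sum_jw_ja_ju_j=\delta W_N-S_2D.\tag{9}
$$

Suppose the system is balanced, $D=0$. Log-concavity gives $\Delta W_n\ge0$ for $n\le N$, and $\Delta W_0>0$. Hence

$$
a_ju_j=\Delta W_N^{(j)}=(1-q_j)\sum_{k=0}^Nq_j^k\,\Delta W_{N-k}>0 .
$$

By Eq. (9), $\delta$ is an average of the $a_j$ with the positive weights $w_ju_j/W_N$. In particular,

$$
a_J\le\delta\le a_1.\tag{10}
$$

### B. A flow that preserves balance

Starting from a balanced system, let the occupations evolve in an auxiliary time $t$:

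$$
\dot a_j=-w_j(a_j-\delta),\qquad \delta=\sum_ja_j-N.\tag{11}
$$

Equation (9) gives

$$
\dot D=\sum_j\dot a_ju_j=\Theta D,\qquad \Theta\equiv S_2-\delta(1+\delta).
$$

The system therefore stays balanced, and Eq. (10) holds at all times. In particular, $\Theta\ge S_2-w_1>0$.

All the $a_j$ obey the same scalar equation, so their order is preserved. By Eq. (10), $a_1$ cannot increase and $a_J$ cannot decrease. The solution thus exists for all $t\ge0$, and

$$
\frac{d}{dt}(a_1-a_J)=-w_1(a_1-\delta)-w_J(\delta-a_J)\le-w_J(0)\,(a_1-a_J).
$$

The flow contracts the spectrum exponentially to one degenerate level.

With $L_j=2+3a_j+\delta$, define

$$
Y=\sum_jw_j(a_j-\delta),\qquad 
U=\sum_jw_j(a_j-\delta)^2,\qquad 
Q=\sum_jw_j(a_j-\delta)^2L_j.\tag{12}
$$

All three tend to zero as $t\to\infty$. Note that $Y=S_3-\delta S_2$ and $\dot\delta=-Y$. Differentiating $Y$, we find

$$
\dot Y=S_2Y-\sum_jw_j(a_j-\delta)\,[\,w_j+(1+2a_j)(a_j-\delta)\,].
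$$

We substitute $w_j=\delta(1+\delta)+(a_j-\delta)(1+a_j+\delta)$ inside the square bracket, and differentiate $\Theta$ directly. The result is

$$
\dot Y=\Theta Y-Q,\qquad \dot\Theta=-2U.\tag{13}
$$

### C. Bounds on the excess population

Since $Y\to0$ and $\Theta>0$, Eq. (13) integrates to

$$
Y(0)=\int_0^\infty Q(t)\,\exp\left[-\int_0^t\Theta\,dt'\right]dt\ \ge0.\tag{14}
$$

This is the upper bound in Eq. (7). Equality requires $Q(0)=0$, which means that all $a_j$ coincide. The same argument gives $Y\ge0$ at all later times.

The lower bound in Eq. (7) is equivalent to

$$
Y\le3w_1\delta.\tag{15}
$$

To prove it, use $a_j^2\le a_1a_j$ in the form

$$
(a_j-\delta)^2\le\delta(a_1-\delta)+(a_1-2\delta)(a_j-\delta).
$$

Summation with weights $w_j$ gives $U\le(a_1-\delta)(\delta S_2+Y)-\delta Y$. We also have $Q\le L_1U$, $L_1\ge1+\delta$, and

$$
L_1(a_1-\delta)=3w_1-a_1-\delta(2+2a_1+\delta)\le3w_1 .
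$$

Therefore

$$
Q\le3w_1(\delta S_2+Y)-\delta(1+\delta)Y.
$$

Now set $Z=Y-3w_1\delta$. Since $\dot w_1\le0$,

$$
\dot Z\ge(\Theta+3w_1)Y-Q\ge S_2Z.
$$

If $Z(0)$ were positive, $Z$ would increase forever, contradicting $Z\le Y\to0$. This proves Eq. (15), and with it Eq. (7).

### D. The next correction

The flow also controls the gap in the upper bound. *Every balanced system satisfies*

$$
-15\,w_1^2\delta\le\Theta Y-Q\le72\,w_1^2\delta.\tag{16}
$$

Let $Q_j$ be the $j$th term of $Q$. Its partial derivatives give $\partial Q/\partial\delta=-5U-4(1+2\delta)Y$ and

$$
\dot Q=\sum_jr_jQ_j+5UY+4(1+2\delta)Y^2,\tag{17}
$$

where

$$
r_j=-(1+2a_j)(a_j-\delta)-2w_j-3w_j\,\frac{a_j-\delta}{L_j}.
$$

For $a_j\ge\delta$ we have $-5w_j\le r_j\le0$. For $a_j<\delta$ we have

$$
-2w_j\le r_j\le(1+2a_j)(\delta-a_j)+w_j\le\delta(1+\delta).
$$

In both cases $-5w_1\le r_j\le w_1$.

It follows that $\dot Q\ge-5w_1Q$. Since $w_1$ and $\Theta$ do not increase, Eq. (14) gives $Y\ge Q/(\Theta+5w_1)$. Together with Eq. (15), this is the left inequality in Eq. (16).

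For the right inequality, put $V=\Theta Y-Q$ and $\Lambda=w_1^2\delta$. Along the flow, $\Lambda$ does not increase and $V\to0$. Equation (13) gives $\dot V=\Theta V-R$, with $R=\dot Q+2UY$. Using Eqs. (15) and (17), together with $U\le Q/(2+\delta)$ and $\delta(1+2\delta)\le2w_1$, we obtain

$$
R\le22\,w_1Q+72\,w_1\Lambda .
$$

Suppose that $V>72\Lambda$ at some time. Then $3\Theta w_1\delta\ge\Theta Y\ge V$ forces $\Theta>24w_1$, and $V>0$ forces $Q<3\Theta w_1\delta$. Hence $R\le69\,\Theta\Lambda$ and $\dot V>0$. The inequality $V>72\Lambda$ then persists with $V$ increasing, which contradicts $V\to0$. This proves Eq. (16).

### E. Infinite spectra and the chemical potential

Take any summable Boltzmann factors $y_1\ge y_2\ge\dots>0$, and let

$$
z=e^{\mu_N/T}=h_{N-1}(y)/h_N(y).
$$

Here $\mu_N$ is the canonical chemical potential, the free-energy cost of the $N$th atom. Since $h_N(y)=y_1h_{N-1}(y)+h_N(y_2,y_3,\dots)$, we have $zy_1<1$. By homogeneity, the system $q_j=zy_j$ is balanced.

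Apply Eqs. (7) and (16) to the first $J$ states with their own fugacity $z_J$. As $J\to\infty$, $z_J\to z<1/y_1$, and all sums converge by dominated convergence. Both inequalities thus hold for infinite spectra.

Equation (7) can now be read as a corrected number equation, valid at the exact canonical fugacity:

$$
\mathcal N_-\le N\le\mathcal N_+,\qquad 
\mathcal N_-=S_1-\frac{S_3}{S_2},\qquad 
\mathcal N_+=S_1-\frac{S_3}{S_2+3w_1}.\tag{18}
$$

Both functions increase with the fugacity. For $\mathcal N_-$, the relation $z\,\partial_za_j=w_j$ gives

$$
z\,\partial_z\mathcal N_-=\frac2{S_2}\sum_{i<j}w_iw_j\left[1-\frac{(a_i-a_j)^2}{S_2}\right]>0,
$$

because $(a_i-a_j)^2<w_1\le S_2$. The function $\mathcal N_+$ increases with the $w_1$ in its denominator. At fixed $w_1$,

$$
\frac{\partial\mathcal N_+}{\partial a_j}\ge1-\frac{a_j(2+3a_j)}{S_2+3w_1}\ge\frac14.\tag{19}
$$

Thus Eq. (18) encloses $\mu_N$ for any ideal Bose gas with a discrete spectrum and a finite one-particle partition function.

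## IV. Critical temperature at finite particle number

We return to the excited states of the trap. From now on, $\mathcal N_\pm(T)$ and the sums (6) are evaluated at $a_j=(e^{\varepsilon_j/T}-1)^{-1}$.

### A. Two-sided bounds

Let $T_-$ solve $\mathcal N_+(T)=N$, and let $T_+$ be any solution of $\mathcal N_-(T)=N$. Both exist, because $S_1-a_1\le\mathcal N_\pm\le S_1$. *For every $N\ge1$ and every trap,*

$$
\boxed{\,T_-\le T_*\le T_+\,}\tag{20}
$$

*and, with the right-hand sides evaluated at $T_+$,*

$$
\ln\frac{T_+}{T_-}\le\frac{12\,w_1S_3}{N\,S_2(S_2+3w_1)}\le\frac{3a_1}{N}.\tag{21}
$$

The excited states are balanced at $T_*$, so $\mathcal N_+(T_*)\ge N$. By Eq. (19), $\mathcal N_+$ increases with $T$, and hence $T_-\le T_*$.

At $T_+$, the function $\mathcal N_-$ equals $N$ at unit fugacity. By Eq. (18), it is at most $N$ at the fugacity $1/\rho_N(T_+)$. Monotonicity in the fugacity gives $\rho_N(T_+)\ge1$, that is, $T_+\ge T_*$.

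For the width, note that $T\,da_j/dT=w_j\varepsilon_j/T\ge a_j$. Equation (19) then gives $T\,d\mathcal N_+/dT\ge S_1/4\ge N/4$ for $T\ge T_-$. Integration up to $T_+$ yields

$$
\frac N4\ln\frac{T_+}{T_-}\le\mathcal N_+(T_+)-\mathcal N_-(T_+),
$$

which is the first inequality in Eq. (21). The second follows from $S_3\le a_1S_2$ and $w_1\le S_2$.

The gap closes *uniformly over all traps*. Put $\xi=\varepsilon_1/T_+$, so that $a_1\le1/\xi$. Keeping only the excitations along the softest axis, we get

$$
N\ge S_1-a_1\ge\sum_{n\ge2}\frac1{e^{n\xi}-1}\ge\frac1\xi\ln\frac1{2\xi}.
$$

Thus $N\ge a_1\ln(a_1/2)$ whenever $a_1\ge2$. The right-hand side of Eq. (21) is therefore $O(1/\ln N)$ with an absolute constant, even for effectively one- or two-dimensional traps.

### B. Trap anisotropy

Deform the trap as $\omega_i(s)=\omega_ie^{sv_i}$ with $s\ge0$, where $\sum_iv_i=0$ and the $v_i$ are ordered like the $\omega_i$. This increases the anisotropy at fixed $\bar\omega$. Since $1+p_k=\prod_i(1-e^{-k\omega_i/T})^{-1}$,

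$$
\frac{d}{ds}\ln(1+p_k)=-\sum_iv_i\,\psi\!\left(\frac{k\omega_i(s)}T\right)\ge0,\qquad \psi(x)=\frac{x}{e^x-1}.
$$

The sign follows from Chebyshev's sum inequality, because $\psi$ is decreasing. By Eq. (4), $\rho_N$ grows with $s$, so $T_*$ falls. Every trap is reached in this way from an isotropic one. *At fixed $\bar\omega$, the isotropic trap has the highest $T_*$, for every $N$.*

We next show that *for every $N$ and every trap*

$$
T_*<T_{\rm c}^{\rm sc}.\tag{22}
$$

It suffices to treat the isotropic trap with $\omega=1$. The condition $p_1=1$ gives $T_*\ge T_*(1)=-1/\ln(1-2^{-1/3})>0.63$. With $a(x)=(e^{x/T}-1)^{-1}$,

$$
S_1=\sum_{n\ge1}\frac{(n+1)(n+2)}2\,a(n),\qquad 
\zeta(3)T^3=\int_0^\infty\frac{x^2}2\,a(x)\,dx .
$$

On $[n,n+1]$ we bound $a(x)$ by $a(n)$. The $n$th term of the sum then exceeds the corresponding integral by at least $(n+\frac56)a(n)$. Using also $0<a(x)-T/x+\frac12<x/(12T)$, we find

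$$
S_1-a_1-\zeta(3)T^3\ge\frac56a(1)-\int_0^1\frac{x^2}2a(x)\,dx\ge\frac{7T}{12}-\frac13-\frac1{96T}.
$$

The last expression is positive for $T\ge0.63$. Since $N\ge S_1-a_1$ at $T_*$, Eq. (22) follows.

### C. Corrections at large particle number

We now fix the trap shape and set $\bar\omega=1$. Then $p_k=K(k/T)$, where

$$
K(\tau)=\prod_i\frac1{1-e^{-\omega_i\tau}}-1=\frac1{\tau^3}+\frac{A_2}{\tau^2}+\frac{A_1}\tau+A_0+O(\tau).
$$

With $e_1=\sum_i\omega_i$ and $e_2=\sum_{i<k}\omega_i\omega_k$, the coefficients are

$$
A_2=\frac{e_1}2,\qquad A_1=\frac{e_1^2+e_2}{12},\qquad A_0=\frac{e_1e_2}{24}-1.
$$

We use the standard Mellin method [5,18,19]. The transform $\tilde K(s)=\int_0^\infty\tau^{s-1}K(\tau)\,d\tau$ continues meromorphically and decays faster than any power along vertical lines. It has simple poles at $s=3,2,1,0,\dots$, whose residues are the coefficients of $\tau^{-s}$ above. Its finite parts at $s=1$ and $s=3$ are

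$$
B_1=\lim_{\eta\to0}\left[\int_\eta^\infty\!K\,d\tau-\frac1{2\eta^2}-\frac{A_2}\eta+A_1\ln\eta\right],\qquad
B_3=\lim_{\eta\to0}\left[\int_\eta^\infty\!\tau^2K\,d\tau+\ln\eta\right].
$$

We have $S_1=\sum_kp_k$, $S_2=\sum_kkp_k$ and $S_3=\sum_k\binom k2p_k$. For $r=0,1,2$, the sum $\sum_kk^rp_k$ is the inverse Mellin integral of $\zeta(s-r)\tilde K(s)T^s$. Shifting the contour to the left gives, with Euler's constant $\gamma$,

$$
S_1=\zeta(3)T^3+A_2\zeta(2)T^2+[A_1(\ln T+\gamma)+B_1]\,T-\tfrac12A_0+O(T^{-1}),\tag{23}
$$

$$
S_2=\zeta(2)T^3+O(T^2\ln T),\tag{24}
$$

$$
S_3=\tfrac12T^3\,[\ln T+\gamma-\zeta(2)+B_3]+O(T^2\ln T).\tag{25}
$$

Hence $T_*$ and $T_\pm$ are all asymptotic to $T_{\rm c}^{\rm sc}$. Since $w_1=O(T^2)$, Eq. (21) gives a relative gap $O(N^{-4/3}\ln N)$.

Equation (16) gains one more order. At $T_*$ we have $\delta=O(\ln T)$ and $\Theta=S_2+O(\ln^2T)$. The bounds $T/\varepsilon_j-\frac12<a_j<T/\varepsilon_j$, together with $\sum_j\varepsilon_j^{-4}<\infty$ and Eqs. (24) and (25), give

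$$
Q=3T^5\sum_j\varepsilon_j^{-5}+O(T^4\ln T).
$$

We insert $Y=Q/\Theta+O(w_1^2\delta/\Theta)$ into the identity $N=\mathcal N_-+Y/S_2$. At $T=T_*$ this yields

$$
\boxed{\ N=S_1-\frac{S_3}{S_2}+\frac{3}{\zeta(2)^2\,T}\sum_j\varepsilon_j^{-5}+O\!\left(\frac{\ln T}{T^2}\right)\ }\tag{26}
$$

The relation $\partial\mathcal N_-/\partial a_j=1+O(w_1/S_2)$ holds uniformly in $j$, so the explicit part of Eq. (26) has a $T$-derivative of order $T^2$. Dropping the remainder and taking the root near $T_{\rm c}^{\rm sc}$ therefore gives $T_*$ with relative error $O(N^{-5/3}\ln N)$. The remainder in Ref. [5] is of order $N^{-4/3}\ln N$ and requires $\kappa>0$.

For a closed formula, write $T_0=T_{\rm c}^{\rm sc}$ and $\ell=\ln T_0$, and define

$$
\lambda=\frac{A_1(\ell+\gamma)+B_1}{3\zeta(3)},\qquad 
\nu=-\frac1{6\zeta(3)}\left[A_0+\frac{\ell+\gamma-\zeta(2)+B_3}{\zeta(2)}\right].
$$

Equations (23)–(26) become

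$$
T_0^3=T^3+3\alpha T^2+3\lambda T+\frac{A_1}{\zeta(3)}\,T\ln\frac T{T_0}+3\nu+O(\ell^2/T_0).
$$

Solving order by order, we obtain

$$
T_*=T_0-\alpha-\frac{\lambda-\alpha^2}{T_0}+\frac1{T_0^2}\left[\alpha\lambda+\frac{\alpha A_1}{3\zeta(3)}-\frac23\alpha^3-\nu\right]+O\!\left(\frac{\ell^2}{T_0^3}\right).\tag{27}
$$

For the isotropic trap, $\tilde K(s)=\frac12\Gamma(s)[\zeta(s-2)+3\zeta(s-1)+2\zeta(s)]$. This gives $B_1=-\frac{19}{24}$ and $B_3=\frac32+3\zeta(2)+2\zeta(3)$, so that

$$
T_*\simeq T_0-0.684+\frac{0.528-0.277\,\ell}{T_0}+\frac{0.504+0.274\,\ell}{T_0^2}.
$$

The first correction in Eq. (27) is the familiar one of Eq. (1). The second agrees with the $\kappa\to0$ limit of Ref. [5]. The third, which diverges there, is finite here. Since $\lambda\to\infty$, the first-order formula overestimates $T_*$ at large $N$ in every fixed trap. At moderate $N$ or strong anisotropy, one should use the bounds (20) rather than the series.

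## V. Conclusion

We have shown that a trapped ideal Bose gas of $N$ atoms has a uniquely defined onset temperature, and that two explicit one-particle equations enclose it for every $N$ and every anisotropy. In a fixed trap, one further term determines it with relative error $O(N^{-5/3}\ln N)$. It is highest in the isotropic trap and always lies below the semiclassical value. Replacing $N$ by $N-k$ gives, with the corresponding bounds, the temperature at which the condensate peak moves from $k$ to $k+1$ atoms.

The temperature $T_*$ marks a change in the shape of the condensate distribution. It is not a thermodynamic singularity, and we do not claim that it coincides with the specific-heat maximum used in Ref. [4]. Unlike that maximum, it needs no lower limit on $N$ and comes with a proved error bound. It thus provides a controlled ideal-gas reference for measurements of the interaction shift.

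## References

[1] F. Dalfovo, S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. **71**, 463 (1999).

[2] S. Grossmann and M. Holthaus, Phys. Lett. A **208**, 188 (1995).

[3] W. Ketterle and N. J. van Druten, Phys. Rev. A **54**, 656 (1996).

[4] V. Bilokon, E. Bilokon, A. Peletminskii, and A. Sotnikov, arXiv:2110.03359.

[5] J. M. B. Noronha, Phys. Lett. A **380**, 485 (2016); arXiv:1603.07975.

[6] A. Jaouadi, M. Telmini, and E. Charron, Phys. Rev. A **83**, 023616 (2011).

[7] J. M. B. Noronha, arXiv:1507.00279.

[8] Z. Idziaszek and K. Rzążewski, arXiv:cond-mat/0304361.

[9] V. V. Kocharovsky and Vl. V. Kocharovsky, J. Phys. A **43**, 225001 (2010).

[10] S. Chatterjee and P. Diaconis, J. Phys. A **47**, 085201 (2014).

[11] A. Deuchert and X. Li, arXiv:2608.26378.

[12] V. V. Kocharovsky, M. O. Scully, S.-Y. Zhu, and M. S. Zubairy, Phys. Rev. A **61**, 023609 (2000).

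[13] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford University Press, 1995), Sec. I.3.

[14] A. Sütő, arXiv:math-ph/0309003.

[15] J. N. Darroch, Ann. Math. Statist. **35**, 1317 (1964).

[16] J. B. S. Haldane, Biometrika **32**, 294 (1942).

[17] F. Roosta-Khorasani and G. J. Székely, arXiv:1601.04731.

[18] K. Kirsten and D. J. Toms, Phys. Rev. A **54**, 4188 (1996).

[19] P. Flajolet, X. Gourdon, and P. Dumas, Theor. Comput. Sci. **144**, 3 (1995).
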